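\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\DeclareMathOperator{\Imaginary}{Im}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ts}{\tilde{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The local Ramadanov problem for the Szeg\H{o} kernel]{The local Ramadanov problem for the Szeg\H{o} kernel on three-dimensional pseudohermitian manifolds}
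\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Szeg\H{o} kernel; Ramadanov conjecture; $Q$-flat contact form}
\subjclass[2020]{Primary 32A25; Secondary 32V05; 32V15}
\begin{abstract}
 We construct a real-analytic, nowhere spherical, strictly pseudoconvex hypersurface in $\bC^2$ and a contact form on it whose Szeg\H{o} kernel has no logarithmic term.
 Thus the Hirachi--Takeuchi characterization of spherical boundaries by the Szeg\H{o} kernel, unlike its analogue for the Bergman kernel, is false locally.
 We deduce that it is also false on closed CR three-manifolds if one allows coefficients in a flat line bundle; and we show that ours is essentially the only counterexample among tubes.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

On a smoothly bounded, strictly pseudoconvex domain $D=\{\rho>0\}\subset\bC^2$, the Bergman kernel restricts to the diagonal as $\varphi\rho^{-3}+\psi\log\rho$, where $\varphi$ and $\psi$ are smooth up to the boundary~\cite{Fefferman1974}.
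The \defn{Ramadanov conjecture}~\cite{Ramadanov1981}, in its usual form, predicts that the logarithm is absent only if the boundary is \defn{spherical}; i.e.\ locally CR equivalent to the sphere.
Burns and Graham~\cite{Graham1987} and Boutet de Monvel~\cite{Boutet1988} proved this in $\bC^2$.
Their result is local: if $\psi=O(\rho^2)$ along an open subset of $\partial D$, then that subset is spherical.

In this article we settle the corresponding local problem for the Szeg\H{o} kernel.
This kernel depends on a volume form on $M=\partial D$, or equivalently on a contact form $\theta$.
Boutet de Monvel and Sj\"ostrand~\cite{BoutetSjostrand1976} showed that
\begin{equation}
 \label{eqn:expansion}
 S(z,z)=\varphi\rho^{-2}+\psi\log\rho ,
\end{equation}
and that the Taylor series of $\psi$ along $M$ is a local invariant of $(M,\theta)$.
From now on $\psi$ denotes the coefficient in~\eqref{eqn:expansion}.
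We say that $(M,\theta)$ is \defn{logarithmically flat} if $\psi$ vanishes to infinite order along $M$.

\begin{question}[Local Ramadanov problem for the Szeg\H{o} kernel]
 \label{question}
 Let $M\subset\bC^2$ be a germ of a strictly pseudoconvex hypersurface.
 If $(M,\theta)$ is logarithmically flat for some contact form $\theta$, must $M$ be spherical?
\end{question}

The answer is yes in two important cases.
First, Hirachi, Komatsu, and Nakazawa~\cite{Hirachi1993,HirachiKomatsuNakazawa1993} proved that $\psi=O(\rho^3)$ implies sphericity when $\theta$ is \defn{pseudo-Einstein}; i.e.\ when $\theta\wedge d\theta$ is the product of Fefferman's measure~\cite{Fefferman1979} with the exponential of a CR pluriharmonic function.
Second, the same implication holds for every contact form when $M$ is the whole boundary of a bounded domain in $\bC^2$.
Indeed, $\psi\rv_M$ is a multiple of the CR $Q$-curvature~\cite{FeffermanHirachi2003,Hirachi1993}, and $Q$-flat contact forms on such a boundary are pseudo-Einstein.
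The latter fact was proved by Hirachi~\cite{Hirachi1993} for boundaries with a transverse symmetry and by Takeuchi~\cite{Takeuchi2020} in general.

Locally there are many $Q$-flat contact forms which are not pseudo-Einstein, so these arguments do not answer \cref{question}.
On the other hand, $Q$-flatness is only the first of infinitely many equations imposed by logarithmic flatness.
Nonspherical logarithmically flat structures exist in higher dimensions~\cite{EnglisZhang2010}; see~\cite{EbenfeltXiaoXu2026,LuShi2026,LuTian2004} for more on the case of circle bundles.
To our knowledge, none was known in dimension three.

Our example is the tube over a hyperbola.
Write $z=x+iy\in\bC^2$ and set
\begin{gather*}
 \Omega:=\left\{z\in\bC^2 : y_1>0,\ y_1y_2>1\right\}, \qquad \mH:=\partial\Omega , \\
 \theta_{\mH}:=2^{-1/2}y_1^{1/4}\left(y_2\,dx_1+y_1\,dx_2\right) .
\end{gather*}
Our first result is a closed formula for its Szeg\H{o} kernel.

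\begin{theorem}
 \label{explicit-kernel}
 The reproducing kernel of the space of square-integrable CR functions on $(\mH,\theta_{\mH})$ is
 \begin{equation*}
  S(z,\zeta)=\frac{1}{32\pi^2\sqrt{u_1}\,\bigl(\sqrt{u_1}\sqrt{u_2}-1\bigr)^2}, \qquad u_j:=\frac{z_j-\bar\zeta_j}{2i},
 \end{equation*}
 for all $z,\zeta\in\Omega$, where we use the principal branch of the square root.
\end{theorem}

No logarithm appears in this formula.
Since $\mH$ is not compact, we verify separately that the local invariant $\psi$ vanishes.
This answers \cref{question} in the negative.

\begin{theorem}
 \label{counterexample}
 The real-analytic pseudohermitian three-manifold $(\mH,\theta_{\mH})$ is logarithmically flat and its Cartan tensor vanishes nowhere.
 In particular, there are a smoothly bounded, strictly pseudoconvex domain $D\subset\bC^2$ and a contact form on $\partial D$ for which $\psi$ vanishes to infinite order along a nonempty, nowhere spherical, open subset of $\partial D$.
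\end{theorem}

By the results recalled above, $\theta_{\mH}$ is $Q$-flat but not pseudo-Einstein.

The hypersurface $\mH$ covers the links of the cusps of Hilbert modular surfaces.
The contact form $\theta_{\mH}$ does not descend to these links, but the factor $y_1^{1/4}$ can be absorbed into a flat line bundle.
This yields a closed example.

\begin{theorem}
 \label{closed-example}
 There are a relatively compact, strictly pseudoconvex domain in a complex surface with nowhere spherical boundary $M$, a contact form on $M$, and a Hermitian metric on a holomorphic line bundle $E$ defined by a real character of the fundamental group, such that the logarithmic term of the Szeg\H{o} kernel of $E$ vanishes to infinite order along all of $M$.
\end{theorem}

Our final result shows that $(\mH,\theta_{\mH})$ is isolated within a large class.
A \defn{pseudohermitian tube} is a hypersurface $\bR^2+i\Gamma$, where $\Gamma\subset\bR^2$ is a smooth curve with nonvanishing curvature, together with a contact form which is invariant under real translations.
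Two pseudohermitian tubes are \defn{equivalent} if they agree after an affine transformation of $\bR^2$, extended complex-affinely to $\bC^2$, and multiplication of the contact form by the exponential of an affine function of $y$.

\begin{theorem}
 \label{classification}
 Let $(M,\theta)$ be a germ of a pseudohermitian tube.
 The following are equivalent:
 \begin{enumerate}
  \item $\psi=O(\rho^3)$;
  \item $(M,\theta)$ is logarithmically flat;
  \item either $M$ is spherical and $\theta$ is pseudo-Einstein, or $(M,\theta)$ is equivalent to a germ of $(\mH,\theta_{\mH})$.
 \end{enumerate}
\end{theorem}

We have not classified logarithmically flat germs in general.
Nor have we decided whether there is a closed, nonspherical example with no line bundle; by Takeuchi's theorem, it could not bound a domain in $\bC^2$.

There are two ingredients in the proof of \cref{classification}.

The first is the Laplace transform $I$ of the volume form of a tube.
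As in the work of Boichu and C{\oe}ur\'e~\cite{BoichuCoeure1983} and Nakazawa~\cite{Nakazawa1994} on the Bergman kernel of Reinhardt domains, $\psi$ is determined by the asymptotics of $1/I$.

The second is a way to avoid expanding $1/I$ to high order.
Following Kashiwara's principle~\cite{Kashiwara1977} that a reproducing kernel is microlocally inverse to its measure, we write the identity $I\cdot(1/I)=1$ as an integral over pairs of points of $\Gamma$.
The assumption $\psi=O(\rho^3)$ then forces an explicit function of such pairs to depend, up to second order, only on the chord joining them.
This gives ordinary differential equations which can be solved by hand.

The remaining sections are arranged in the following way.

In \cref{sec:bg} we collect what we need about the Szeg\H{o} kernel and about tubes.

In \cref{sec:log} we express the logarithmic term of a tube in terms of $I$.

In \cref{sec:hyperbola} we study the tube over the hyperbola and prove \cref{explicit-kernel,counterexample,closed-example}.

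In \cref{sec:classification} we derive the chord condition and prove \cref{classification}.

\section{Background}
\label{sec:bg}

This section fixes our conventions and recalls the known results which we use.
All hypersurfaces are smooth, three-dimensional, and strictly pseudoconvex.

\subsection{The Szeg\H{o} kernel}

Let $D=\{\rho>0\}\subset\bC^2$ be a bounded domain with strictly pseudoconvex boundary $M$.
Every smooth positive density on $M$ equals $\lv\theta\wedge d\theta\rv$ for a unique contact form $\theta$ with positive Levi form.
The \defn{Szeg\H{o} kernel} $S$ is the reproducing kernel of the space of holomorphic functions with boundary values in $L^2(M,\lv\theta\wedge d\theta\rv)$.
We use three of its properties.

First, the expansion~\eqref{eqn:expansion} holds, and the Taylor series of $\psi$ at a point of $M$ depends only on the germ of $(M,\theta)$ at that point~\cite{BoutetSjostrand1976,HsiaoMarinescu2017}.
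Thus $\psi$ is defined modulo $O(\rho^\infty)$ for any germ by completing it to a closed hypersurface.
The same microlocal construction applies to a relatively compact, strictly pseudoconvex domain in a complex surface with coefficients in a Hermitian holomorphic line bundle.
In a local holomorphic frame $e$, the logarithmic term is then that of the density $\lv e\rv^2\lv\theta\wedge d\theta\rv$.

Second, if the density is multiplied by $\lv g\rv^2$, where $g$ is an entire function without zeros, then $S(z,z)$ and $\psi$ are multiplied by $\lv g\rv^{-2}$.
In particular, the order of vanishing of $\psi$ is the same for equivalent tubes.

Third, if $M$ is spherical and $\theta$ is pseudo-Einstein, then $(M,\theta)$ is logarithmically flat~\cite{Hirachi1993}.

\subsection{Tubes}
\label{subsec:tubes}

After a linear change of coordinates, a germ of a pseudohermitian tube is described by
\begin{equation*}
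 \rho=y_2-F(y_1), \qquad \lv\theta\wedge d\theta\rv=w(s)\,ds\,dx_1\,dx_2 ,
\end{equation*}
where $s:=y_1$, $F''>0$, and $w>0$.
The curve $\Gamma$ is parameterized by $\gamma(s):=(s,F(s))$.
The slope $p:=F'(s)$ is another parameter, and we define functions of $p$ by
\begin{equation*}
 f(p):=F''(s), \qquad m(p):=\frac{w'(s)}{w(s)} .
\end{equation*}

A third parameter is the \defn{affine arclength} $\tau$, given by $d\tau=(F'')^{1/3}\,ds$.
Dots denote derivatives with respect to $\tau$.
Set $h:=\dot s$ and $v:=\dot\gamma=h(1,p)$, so that
\begin{equation}
 \label{eqn:change}
 f=h^{-3}, \qquad \frac{d}{dp}=h^2\frac{d}{d\tau} .
\end{equation}
Since $\det(v,\dot v)=1$, there is a function $\alpha$ such that $\ddot v=\alpha v$.
Thus the solutions of $\ddot u=\alpha u$ are the linear forms in $v$; one of them is $h$.
It follows that every quadratic form in $v$ is annihilated by the operator
\begin{equation*}
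 Lu:=\dddot u-4\alpha\dot u-2\dot\alpha u .
\end{equation*}

Fefferman's measure on a tube is a constant multiple of $d\tau\,dx_1\,dx_2$.
We write $w\,ds=e^{-\phi}\,d\tau$ and define
\begin{equation}
 \label{eqn:invariants}
 \kappa:=\dot\phi, \qquad \sigma:=\frac12(\ddot\kappa-\alpha\kappa), \qquad K:=\ddot\alpha-3\alpha^2 .
\end{equation}
If $\ell$ is a linear form on $\bR^2$, then multiplying $w$ by $e^{-\ell(\gamma)}$ replaces $\kappa$ by $\kappa+\ell(v)$ and does not change $\sigma$.
In particular, if $\sigma=0$, then the tube is equivalent to one with $\kappa=0$, and $\theta$ is pseudo-Einstein.

The function $K$ detects sphericity (cf.\ \cite{DadokYang1985}).

\begin{lemma}
 \label{cartan}
 It holds that $f^{(4)}(p)=-3h^5K$.
 Moreover, the Cartan tensor of the tube vanishes exactly where $K$ vanishes.
\end{lemma}

\begin{proof}
 Using~\eqref{eqn:change} and $\ddot h=\alpha h$, we find that
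 \begin{equation}
  \label{eqn:f-derivatives}
  f'=-3h^{-2}\dot h, \qquad f''=6h^{-1}\dot h^2-3\alpha h, \qquad f'''=9\alpha h^2\dot h-6\dot h^3-3\dot\alpha h^3 .
 \end{equation}
 One more differentiation gives the first conclusion.

 The second conclusion concerns only a finite jet of $F$, so we may assume that $F$ is real-analytic.
 The Segre varieties are the curves $z_2-\bar\zeta_2=2iF\bigl((z_1-\bar\zeta_1)/2i\bigr)$.
 They solve the differential equation
 \begin{equation*}
  \frac{d^2z_2}{dz_1^2}=\frac{1}{2i}f\left(\frac{dz_2}{dz_1}\right) .
 \end{equation*}
 The Cartan tensor vanishes at a point if and only if the fourth derivative of the right-hand side with respect to the slope vanishes there~\cite{Cartan1932,NurowskiSparling2003}.
\end{proof}

Recall that a hypersurface is spherical if and only if its Cartan tensor vanishes identically~\cite{Cartan1932}.

\section{The logarithmic term of a tube}
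\label{sec:log}

In this section we reduce the computation of $\psi$ to Laplace's method in one variable.

Fix a germ of a pseudohermitian tube over the point $\gamma(s_0)$.
Complete the base to a closed curve $\Gamma$ of positive curvature, and extend $w\,ds$ to a smooth positive density $d\mu$ on $\Gamma$.
Define
\begin{equation*}
 I(\eta,\lambda):=\int_\Gamma e^{-\eta y_1-\lambda y_2}\,d\mu(y) .
\end{equation*}
Let $\chi$ be a cutoff function which is supported near $F'(s_0)$ and equals one on a smaller neighborhood of $F'(s_0)$.
For $\lambda>0$ and $s$ near $s_0$, set
\begin{equation}
 \label{eqn:B}
 B(\lambda,s):=\int_{\bR}\chi(-\eta/\lambda)\,\frac{e^{-\eta s-\lambda F(s)}}{I(\eta,\lambda)}\,d\eta .
\end{equation}

Write $\eta=-\lambda q$ and let $F^\ast$ be the Legendre transform of $F$.
Applying Laplace's method to $I$ shows that the integrand in~\eqref{eqn:B} has the form
\begin{equation}
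 \label{eqn:integrand}
 \lambda^{1/2}c(q,\lambda)\,e^{-\lambda(F(s)+F^\ast(q)-sq)} ,
\end{equation}
where $c$ is a classical symbol of order zero in $\lambda$ with compact support in $q$.
As a function of $q$, the phase $F(s)+F^\ast(q)-sq$ has a nondegenerate minimum, with value zero, at $q=F'(s)$.
A second application of Laplace's method therefore gives an expansion
\begin{equation}
 \label{eqn:B-expansion}
 B(\lambda,s)\sim\sum_{j\geq0}a_j(s)\lambda^{1-j}, \qquad a_0=\frac{F''}{w},
\end{equation}
which may be differentiated in $s$.
Each $a_j(s)$ is a universal expression in finitely many derivatives of $F$ and $w$ at $s$.
It also follows from~\eqref{eqn:integrand} that
\begin{equation}
 \label{eqn:derivative-bound}
 \int_{\bR}\left\lv\frac{\partial^n}{\partial\eta^n}\left(\chi(-\eta/\lambda)\,\frac{e^{-\eta s-\lambda F(s)}}{I(\eta,\lambda)}\right)\right\rv d\eta=O(\lambda^{1-n/2})
\end{equation}
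for all $n\geq0$; each additional derivative in $s$ costs at most one power of $\lambda$.

The coefficients in~\eqref{eqn:B-expansion} determine the logarithmic term.

\begin{proposition}
 \label{log-term}
 Let $(M,\theta)$ be a germ of a pseudohermitian tube.
 Then
 \begin{equation*}
  \psi\sim-\frac{1}{16\pi^2}\sum_{j\geq2}\frac{a_j(y_1)}{(j-2)!}(-\rho)^{j-2} .
 \end{equation*}
\end{proposition}

\begin{proof}
 The map $z\mapsto(e^{iz_1},e^{iz_2})$ identifies $(\bR^2/2\pi\bZ^2)+i\Gamma$ with the boundary of a bounded, strictly pseudoconvex Reinhardt domain.
 By locality, we may compute $\psi$ on this domain.
 The functions $e^{in\cdot z}$, $n\in\bZ^2$, form an orthogonal basis of its Hardy space, and their squared norms are $4\pi^2I(2n)$.
 Hence
 \begin{equation*}
  S(z,z)=\frac{1}{4\pi^2}\sum_{(\eta,\lambda)\in2\bZ^2}\frac{e^{-\eta y_1-\lambda y_2}}{I(\eta,\lambda)} .
 \end{equation*}
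 Let $y$ be close to $\gamma(s_0)$.
 Since $\Gamma$ is strictly convex, the terms for which $(\eta,\lambda)$ lies outside a given conic neighborhood of $(-F'(s_0),1)$ decay exponentially, uniformly in $y$.
 Modulo a smooth function, we may therefore restrict the sum to $\lambda>0$ and insert the factor $\chi(-\eta/\lambda)$.
 By Poisson summation and~\eqref{eqn:derivative-bound}, the sum over $\eta\in2\bZ$ equals $\frac12e^{-\lambda\rho}\bigl(B(\lambda,y_1)+O(\lambda^{-\infty})\bigr)$, where the estimate may be differentiated in $y_1$.
 Thus
 \begin{equation*}
  S(z,z)\equiv\frac{1}{8\pi^2}\sum_{\lambda\in2\bN}e^{-\lambda\rho}B(\lambda,y_1)
 \end{equation*}
 modulo functions which are smooth up to the boundary.

 The sum $\sum_{\lambda\in2\bN}\lambda^{1-j}e^{-\lambda\rho}$ is meromorphic at $\rho=0$, with a pole of order $2-j$, if $j\in\{0,1\}$.
 If $j\geq2$, then it differs from $-\frac{(-\rho)^{j-2}}{2(j-2)!}\log\rho$ by a function which is analytic at $\rho=0$.
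 Finally, the remainder after $N$ terms in~\eqref{eqn:B-expansion} contributes a function of class $C^{N-3}$ up to the boundary.
 Letting $N\to\infty$ proves the proposition.
\end{proof}

\section{The tube over a hyperbola}
\label{sec:hyperbola}

In this section we prove our results on $(\mH,\theta_{\mH})$.

Parameterize $\mH$ by $x\in\bR^2$ and $y=(s,1/s)$, $s>0$.
The contact form
\begin{equation*}
 \theta_0:=2^{-1/2}\left(s^{-1}\,dx_1+s\,dx_2\right)
\end{equation*}
satisfies $\lv\theta_0\wedge d\theta_0\rv=s^{-1}\,ds\,dx_1\,dx_2$.
Since $\theta_{\mH}=s^{1/4}\theta_0$, the data of $(\mH,\theta_{\mH})$ are
\begin{equation*}
 F(s)=s^{-1}, \qquad w(s)=s^{-1/2} .
\end{equation*}
Everything rests on the classical integral
\begin{equation}
 \label{eqn:inverse-gaussian}
 I_{\mH}(\eta,\lambda):=\int_0^\infty e^{-\eta s-\lambda/s}\,\frac{ds}{\sqrt s}=\sqrt{\frac{\pi}{\eta}}\,e^{-2\sqrt{\eta\lambda}}, \qquad \eta,\lambda>0,
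\end{equation}
which expresses the fact that the modified Bessel function of order $1/2$ is elementary.

We begin with the formula for the Szeg\H{o} kernel.

\begin{proof}[Proof of \cref{explicit-kernel}]
 After taking the Fourier transform in $x$, the tangential Cauchy--Riemann equation becomes an ordinary differential equation in $s$.
 Its solutions at the frequency $\xi\in\bR^2$ are the multiples of $e^{-\xi_1s-\xi_2/s}$.
 The squared norm of this function is $I_{\mH}(2\xi)$ if $\xi$ lies in the open positive quadrant, and is infinite if $\xi$ lies outside the closed positive quadrant.
 Plancherel's theorem thus identifies the square-integrable CR functions with the boundary values of the holomorphic functions
 \begin{equation*}
  z\mapsto\int_{(0,\infty)^2}g(\xi)e^{i\xi\cdot z}\,d\xi
 \end{equation*}
 on $\Omega$ for which the squared norm $4\pi^2\int\lv g(\xi)\rv^2I_{\mH}(2\xi)\,d\xi$ is finite.
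 Setting $(\eta,\lambda)=2\xi$, we obtain
 \begin{equation}
  \label{eqn:S-integral}
  S(z,\zeta)=\frac{1}{16\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{e^{-\eta u_1-\lambda u_2}}{I_{\mH}(\eta,\lambda)}\,d\eta\,d\lambda .
 \end{equation}

 By analytic continuation, it suffices to evaluate~\eqref{eqn:S-integral} when $u_1,u_2>0$ and $u_1u_2>1$.
 Substitute $\eta=a^2$ and $\lambda=a^2r^2$.
 Then~\eqref{eqn:inverse-gaussian} gives
 \begin{align*}
  S(z,\zeta)&=\frac{1}{4\pi^{5/2}}\int_0^\infty\!\!\int_0^\infty a^4r\,e^{-a^2(u_1-2r+u_2r^2)}\,da\,dr\\
  &=\frac{3}{32\pi^2}\int_0^\infty\frac{r\,dr}{(u_1-2r+u_2r^2)^{5/2}} .
 \end{align*}
 The last integral is evaluated by differentiating the elementary identity
 \begin{equation*}
  \int_0^\infty\frac{dr}{(u_1+2br+u_2r^2)^{3/2}}=\frac{1}{\sqrt{u_1}\,(\sqrt{u_1u_2}+b)}
 \end{equation*}
 with respect to $b$ at $b=-1$.
\end{proof}

\begin{remark}
 The Laplace transform of the density $y_1^{-1/2}\,dy_1\,dy_2$ on the base of $\Omega$ is $I_{\mH}/\lambda$.
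 Hence the Bergman kernel of $\Omega$ with respect to the smooth positive weight $y_1^{-1/2}$ is
 \begin{equation*}
  -\frac{\partial S}{\partial u_2}=\frac{1}{32\pi^2\sqrt{u_2}\,\bigl(\sqrt{u_1}\sqrt{u_2}-1\bigr)^3} .
 \end{equation*}
 This too has no logarithmic term, in contrast with the unweighted case~\cite{Graham1987}.
\end{remark}

We next compute the local invariant $\psi$.

\begin{proof}[Proof of \cref{counterexample}]
 Fix $s_0>0$ and complete an arc of the hyperbola about $\gamma(s_0)$ to a closed curve as in \cref{sec:log}.
 If the support of $\chi$ is small enough, then $I=I_{\mH}\bigl(1+O(e^{-c\lambda})\bigr)$ on the support of the integrand in~\eqref{eqn:B} for some $c>0$.
 Substituting $\eta=a^2$, we deduce that, modulo exponentially small errors,
 \begin{equation*}
  B(\lambda,s)\equiv\frac{2}{\sqrt\pi}\int_{\bR}a^2e^{-s(a-\sqrt\lambda/s)^2}\,da=2s^{-5/2}\lambda+s^{-3/2}
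 \end{equation*}
 for $s$ near $s_0$.
 Thus $a_j=0$ for all $j\geq2$.
 By \cref{log-term}, $(\mH,\theta_{\mH})$ is logarithmically flat.

 Since $p=-s^{-2}$, it holds that $f(p)=2(-p)^{3/2}$.
 The fourth derivative of this function has no zeros, so \cref{cartan} shows that the Cartan tensor vanishes nowhere.
 For the last assertion, take $D$ to be the Reinhardt domain in the proof of \cref{log-term}.
\end{proof}

Finally, we pass to a compact quotient.

\begin{proof}[Proof of \cref{closed-example}]
 Let $\Lambda:=\{(a+b\sqrt2,a-b\sqrt2) : a,b\in\bZ\}$ and $\nu:=3+2\sqrt2$.
 The map $A(z):=(\nu z_1,\nu^{-1}z_2)$ preserves the lattice $\Lambda$.
 The group $G$ generated by $A$ and the translations by $\Lambda$ acts freely and properly discontinuously on $\{y_1,y_2>0\}$, and it preserves $\mH$ and $\theta_0$.
 The quotient $M:=\mH/G$ is a torus bundle over the circle.
 Hirzebruch's resolution of the cusp~\cite{Hirzebruch1973} adjoins a cycle of rational curves to $\Omega/G$, and the result is a relatively compact domain with boundary $M$ in a smooth complex surface.

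 Let $E$ be the flat line bundle whose sections are the $\Lambda$-periodic functions $g$ such that $g\circ A=\nu^{-1/4}g$.
 Small loops about the rational curves represent elements of $\Lambda$, so $E$ extends to a flat line bundle on the resolution.
 The expression $y_1^{1/2}\lv g\rv^2$ is $G$-invariant, and hence defines a Hermitian metric on $E$ near $M$.
 In a local flat frame, the $L^2$-norm determined by this metric and $\theta_0$ is the one determined by the density $\lv\theta_{\mH}\wedge d\theta_{\mH}\rv$.
 The theorem now follows from \cref{counterexample} and the locality of the logarithmic term.
\end{proof}

\section{Towards a classification of logarithmically flat structures}
\label{sec:classification}

In this section we classify the pseudohermitian tubes for which $\psi=O(\rho^3)$.
By \cref{log-term}, this condition means that $a_2=a_3=a_4=0$.

We work with pairs $(s,\ts)$ of nearby parameters.
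The \defn{chord} of such a pair is $\gamma(\ts)-\gamma(s)=(t,tq)$, where
\begin{equation*}
 t:=\ts-s, \qquad q:=\frac{F(\ts)-F(s)}{\ts-s} .
\end{equation*}
Set $\delta:=F'(\ts)-F'(s)$.
Since $dq\wedge dt=(\delta/t)\,ds\wedge d\ts$, the functions $(t,q)$ are smooth coordinates near the diagonal.
This change of variables is Kuranishi's trick, as used for Bergman kernels by Berman, Berndtsson, and Sj\"ostrand~\cite{BermanBerndtssonSjostrand2008}.
Define smooth functions $G^j$ and their Taylor coefficients by
\begin{equation}
 \label{eqn:G}
 G^j(t,q):=\frac{t}{\delta}\,w(\ts)a_j(s)\sim\sum_{n\geq0}G^j_n(q)t^n .
\end{equation}
Note that $G^0_0=1$.

We first record the identities which come from $I\cdot(1/I)=1$.

\begin{lemma}
 \label{inversion}
 Let $(M,\theta)$ be a germ of a pseudohermitian tube.
 Then
 \begin{equation}
  \label{eqn:inversion}
  \sum_{j+n=N}\partial_q^nG^j_n=0
 \end{equation}
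 for all $N\geq1$.
\end{lemma}

\begin{proof}
 The value of the left-hand side at $q_0=F'(s_0)$ depends only on finite jets of $F$ and $w$ at $s_0$.
 We may therefore assume that $F$ and $w$, and hence each $a_j$, are real-analytic near $s_0$.

 Set $\eta:=-\lambda q_0$.
 By~\eqref{eqn:B}, the function $e^{\lambda F(s)}B(\lambda,s)$ extends to an entire function $\mathcal{B}(s)$, and Fourier inversion gives
 \begin{equation*}
  \frac{1}{I(\eta,\lambda)}=\frac{1}{2\pi i}\int_{s_0+i\bR}e^{\eta s}\mathcal{B}(s)\,ds .
 \end{equation*}
 Integration by parts and~\eqref{eqn:derivative-bound} show that
 \begin{equation*}
  e^{-\lambda F(s_0)}\mathcal{B}(s)=O\left(\lambda\bigl(1+\sqrt\lambda\,\lv\Imaginary s\rv\bigr)^{-n}\right)
 \end{equation*}
 on the contour for every $n$.
 Thus only a neighborhood of $s_0$ contributes to the asymptotics.
 On this neighborhood, the method of stationary phase for complex phases~\cite[Section~7.7]{Hormander1990} allows us to replace $\mathcal{B}$ by a partial sum of $e^{\lambda F(s)}\sum_ja_j(s)\lambda^{1-j}$, with an error which is $e^{\lambda F(s_0)}$ times an arbitrarily large negative power of $\lambda$.
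 Multiplying by the integral which defines $I$ yields
 \begin{equation*}
  1\sim\frac{\lambda}{2\pi i}\sum_{j\geq0}\lambda^{-j}\iint e^{-\lambda t(q-q_0)}w(\ts)a_j(s)\,ds\,d\ts ,
 \end{equation*}
 where $s\in s_0+i\bR$ and $\ts\in\bR$ are close to $s_0$.

 The phase has a nondegenerate critical point at $s=\ts=s_0$.
 The stationary phase expansion is invariant under holomorphic changes of coordinates, so we may compute it in the coordinates $(t,q)$, in which the amplitudes are the functions $G^j$.
 Integration by parts in $q$ replaces each factor of $t$ by $\lambda^{-1}\partial_q$.
 Integration by parts in $t$ shows that a function of $q$ alone contributes only through its value at $q_0$.
 The overall constant is fixed by $G^0_0=1$.
 Therefore
 \begin{equation*}
  1\sim\sum_{j,n\geq0}\lambda^{-j-n}\partial_q^nG^j_n(q_0) . \qedhere
 \end{equation*}
\end{proof}

The equations $a_2=a_3=a_4=0$ are encoded in the following function.

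\begin{definition}
 Let $(M,\theta)$ be a germ of a pseudohermitian tube.
 Its \defn{chord function} is
 \begin{equation*}
  R:=-t^{-2}\partial_qG^0-t^{-1}G^1 .
 \end{equation*}
\end{definition}

\begin{lemma}
 \label{chord-condition}
 The chord function is smooth near the diagonal.
 If $\psi=O(\rho^3)$, then there is a polynomial $P$ on $\bR^2$ of degree at most two such that
 \begin{equation}
  \label{eqn:chord-condition}
  R=P\bigl(\gamma(\ts)-\gamma(s)\bigr)+O(t^3) .
 \end{equation}
\end{lemma}

\begin{proof}
 Since $G^0_0=1$, it holds that
 \begin{equation*}
  R\sim-\sum_{n\geq-1}R_n(q)t^n, \qquad R_n:=\partial_qG^0_{n+2}+G^1_{n+1} .
 \end{equation*}
 The case $N=1$ of~\eqref{eqn:inversion} states that $R_{-1}=0$, so $R$ is smooth.
 If $\psi=O(\rho^3)$, then $G^2=G^3=G^4=0$.
 The cases $N\in\{2,3,4\}$ of~\eqref{eqn:inversion} then state that $\partial_q^{n+1}R_n=0$ for $n\in\{0,1,2\}$.
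 For these $n$, the term $R_n(q)t^n$ is thus a homogeneous polynomial of degree $n$ in $(t,tq)$.
\end{proof}

The chord function can also be expanded in terms of the invariants~\eqref{eqn:invariants}.

\begin{lemma}
 \label{chord-expansion}
 Let $\tau$ and $\tau+\varepsilon$ be the affine arclength parameters of $\gamma(s)$ and $\gamma(\ts)$, respectively.
 Then $R=\sigma+O(\varepsilon)$.
 If $\sigma$ is constant, then
 \begin{equation}
  \label{eqn:chord-expansion}
  R=e^{\phi(\tau)-\phi(\tau+\varepsilon)}\left[\sigma+\frac{K}{24}\varepsilon+\left(\frac{\dot K}{60}-\frac{\sigma\alpha}{4}\right)\varepsilon^2\right]+O(\varepsilon^3) ,
 \end{equation}
 where the coefficients are evaluated at $\tau$.
\end{lemma}

\begin{proof}
 The vector field $t^{-1}\partial_q$ equals $\delta^{-1}(\partial_s+\partial_{\ts})$.
 Hence~\eqref{eqn:G} gives
 \begin{equation*}
  R=\frac{w(\ts)a_0(s)}{\delta^3}\left[f(p+\delta)-f(p)-\delta\left(m(p+\delta)+\frac{a_0'(s)}{a_0(s)}\right)-\delta^2\frac{a_1(s)}{a_0(s)}\right] ,
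 \end{equation*}
 where $p=F'(s)$.
 Fix $s$ and expand the bracket in powers of $\delta$.
 The terms of degree at most two cancel because $R$ is smooth.
 Since $a_0=f/w$, we obtain
 \begin{equation}
  \label{eqn:R-delta}
  R\sim h^{-3}\,\frac{w(\ts)}{w(s)}\sum_{n\geq0}r_n\delta^n, \qquad r_n:=\frac{f^{(n+3)}(p)}{(n+3)!}-\frac{m^{(n+2)}(p)}{(n+2)!} .
 \end{equation}

 Now, $w=e^{-\phi}/h$, so~\eqref{eqn:f-derivatives} implies that $m=f'/3-\kappa/h$.
 Therefore
 \begin{equation*}
  r_0=\frac12\frac{d^2}{dp^2}\left(\frac{\kappa}{h}\right)=\frac12h^3(\ddot\kappa-\alpha\kappa)=\sigma h^3 .
 \end{equation*}
 This proves the first conclusion.

 Suppose that $\sigma$ is constant and set $g:=\dot h/h$.
 Using $m''=f'''/3-2r_0$ and \cref{cartan}, we compute that
 \begin{align*}
  r_1&=\frac{r_0'}{3}-\frac{f^{(4)}}{72}=h^5\left(\sigma g+\frac{K}{24}\right) ,\\
  r_2&=\frac{r_0''}{12}-\frac{f^{(5)}}{180}=h^7\left(\sigma g^2+\frac{\sigma\alpha}{4}+\frac{gK}{12}+\frac{\dot K}{60}\right) ,
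 \end{align*}
 where primes denote derivatives in $p$.
 Moreover,
 \begin{align*}
  \delta&=h^{-2}(\varepsilon-g\varepsilon^2)+O(\varepsilon^3) ,\\
  \frac{w(\ts)}{w(s)}&=e^{\phi(\tau)-\phi(\tau+\varepsilon)}\left[1-g\varepsilon+\left(g^2-\frac{\alpha}{2}\right)\varepsilon^2\right]+O(\varepsilon^3) .
 \end{align*}
 When these four expressions are inserted into~\eqref{eqn:R-delta}, the terms involving $g$ cancel and~\eqref{eqn:chord-expansion} remains.
\end{proof}

Comparing the last two lemmas gives the classification.

\begin{proof}[Proof of \cref{classification}]
 \Cref{counterexample} and the properties recalled in \cref{sec:bg} show that (3) implies (2).
 Evidently (2) implies (1).

 Suppose that (1) holds.
 \Cref{chord-condition,chord-expansion} imply that $\sigma=P(0)$ is constant, and hence that~\eqref{eqn:chord-expansion} holds.
 Observe that
 \begin{equation*}
  \gamma(\ts)-\gamma(s)=v\varepsilon+\frac12\dot v\varepsilon^2+O(\varepsilon^3) ,
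 \end{equation*}
 and that multiplying $w$ by $e^{-\ell(\gamma)}$, $\ell$ a linear form, multiplies $R$ by $e^{-\ell(\gamma(\ts)-\gamma(s))}$.
 Denote by $P_1$ and $P_2$ the linear and quadratic parts of $P$, respectively.

 Consider first the case $\sigma=0$.
 As noted in \cref{subsec:tubes}, $\theta$ is pseudo-Einstein and we may assume that $\kappa=0$.
 Equating~\eqref{eqn:chord-condition} and~\eqref{eqn:chord-expansion} gives
 \begin{equation*}
  \frac{K}{24}=P_1(v), \qquad \frac{\dot K}{60}=\frac12P_1(\dot v)+P_2(v)=\frac{\dot K}{48}+P_2(v) .
 \end{equation*}
 Thus $\ddot K=\alpha K$ and $L\dot K=0$.
 The former equation implies that
 \begin{equation*}
  L\dot K=\ddot\alpha K-3\alpha\ddot K=K^2 .
 \end{equation*}
 Hence $K=0$, and $M$ is spherical by \cref{cartan}.

 Consider now the case $\sigma\neq0$.
 By passing to an equivalent tube, we may assume that $P_1=0$.
 Since
 \begin{equation*}
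  e^{\phi(\tau)-\phi(\tau+\varepsilon)}=1-\kappa\varepsilon+\frac12(\kappa^2-\dot\kappa)\varepsilon^2+O(\varepsilon^3) ,
 \end{equation*}
 equating~\eqref{eqn:chord-condition} and~\eqref{eqn:chord-expansion} gives
 \begin{equation}
  \label{eqn:two-conditions}
  K=24\sigma\kappa, \qquad -\frac{\sigma}{20}\left(5\alpha+2\dot\kappa+10\kappa^2\right)=P_2(v) .
 \end{equation}
 Using the first of these equations and $\ddot\kappa=\alpha\kappa+2\sigma$, we compute that
 \begin{align*}
  L\alpha&=\dot K=24\sigma\dot\kappa ,\\
  L\dot\kappa&=\ddot\alpha\kappa-3\alpha\ddot\kappa=24\sigma\kappa^2-6\sigma\alpha ,\\
  L(\kappa^2)&=12\sigma\dot\kappa .
 \end{align*}
 Applying $L$ to the second equation in~\eqref{eqn:two-conditions} therefore yields
 \begin{equation}
  \label{eqn:reduced}
  \alpha=4\kappa^2+20\dot\kappa, \qquad\text{and hence}\qquad \ddot\kappa=4\kappa^3+20\kappa\dot\kappa+2\sigma .
 \end{equation}
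 It follows from~\eqref{eqn:reduced} that
 \begin{align*}
  \dot\alpha&=408\kappa\dot\kappa+80\kappa^3+40\sigma ,\\
  \ddot\alpha&=408\dot\kappa^2+8400\kappa^2\dot\kappa+1632\kappa^4+816\sigma\kappa .
 \end{align*}
 Consequently,
 \begin{equation*}
  0=\ddot\alpha-3\alpha^2-24\sigma\kappa=-792\,W, \qquad W:=\dot\kappa^2-10\kappa^2\dot\kappa-2\kappa^4-\sigma\kappa .
 \end{equation*}
 A last use of~\eqref{eqn:reduced} shows that $\dot W=20\kappa W+3\sigma\dot\kappa$.
 Since $W=0$ and $\sigma\neq0$, the function $\kappa$ is constant.

 Equation~\eqref{eqn:reduced} now reads $\alpha=4\kappa^2$ and $\sigma=-2\kappa^3$; in particular, $\kappa\neq0$.
 Solving $\ddot v=4\kappa^2v$, we find affine coordinates on $\bR^2$ in which $\gamma=(e^{-2\kappa\tau},e^{2\kappa\tau})$.
 In these coordinates $\Gamma$ is an arc of the hyperbola $y_1y_2=1$, and the density $e^{-\phi}\,d\tau$ is a constant multiple of $y_1^{-1/2}\,dy_1$.
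 Therefore $(M,\theta)$ is equivalent to a germ of $(\mH,\theta_{\mH})$.
\end{proof}

\end{document}
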